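\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rigorous bounds on the critical temperature of the directed polymer in a $1+3$ dimensional random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A directed polymer with Gaussian bond energies in $1+3$ dimensions freezes at a temperature $T_c$ whose value is unknown. The classical bounds are $T_0=0.528..\le T_c\le T_2=0.7903..$, and transfer matrix data have suggested $0.76<T_c\le T_2$, possibly with $T_c=T_2$. Later work on site disorder established $T_c<T_2$, but gave no numerical value for the gap. In this paper, we prove that $0.713<T_c<0.789$. We first show that the moment of order $15/8$ of the normalized partition function stays bounded for $T\ge 0.789$, which includes an explicit range of temperatures where the second moment diverges. We then compare the moment of order $1+2/d$ with a two-replica problem at a higher temperature. This yields a lower bound on $T_c$ in every dimension $d\ge3$, and gives $T_c>0.9\,T_2$ for $d=3$. The proofs use no simulation.
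\end{abstract}

\maketitle

\section{Introduction}

In transverse dimension $d\ge3$, a directed polymer in a random medium has a high temperature phase where the quenched and annealed free-energies agree \cite{IS,Bol,CD}, and a frozen phase at low temperature. Derrida and coworkers \cite{CD,DG,ED} placed the transition between the temperature $T_0$ where the annealed entropy vanishes and the temperature $T_2$ where the ratio $\overline{Z_L^2}/(\overline{Z_L})^2$ ceases to be bounded. For Gaussian bond energies in $d=3$, this reads
\begin{equation}
T_0=0.528..\le T_c\le T_2=0.7903..
\label{old}
\end{equation}
The numerical estimates disagree. Derrida and Golinelli found $T_c\simeq0.6$ \cite{DG}. Monthus and Garel, from lengths $L\le60$, obtained $0.76<T_c\le T_2$ and concluded that $T_c$ coincides with $T_2$ or lies very near it \cite{MG}.

Much has been proved since, mostly for site disorder. The strict inequality $T_c<T_2$ follows from Birkner's criterion \cite{Bir} and from the relevance of disorder in pinning models \cite{BS,BT,GLT}. In $d=3$ this relevance is marginal, and these proofs give no numerical value for $T_2-T_c$. The closed formula in terms of random walk entropies announced in \cite{Bir} does not supply one either, since the inequality later proved in \cite{BGH} goes in the other direction. On the other side, Junk and Lacoin showed that the normalized moments of order $p<1+2/d$ are bounded in the whole high temperature phase \cite{Junk,JL1,JL2}. If one transposes this to bonds and keeps only the contributions of individual paths to the moment, one finds $T_c\ge(5/(6\ln6))^{1/2}=0.68..$. Finally, the singularity of the free-energy at $T_c$ is now known to be essential \cite{Lac,JL3}, so that short polymers cannot be expected to locate $T_c$ reliably.

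In this paper, we prove for the model of \cite{DG,MG} that
\begin{equation}
\boxed{\;0.713<T_c<0.789\;}
\label{main}
\end{equation}
To our knowledge, both ends improve on the best proved values, and the upper end is the first explicit bound below $T_2$ for this model. It removes the top of the interval proposed in \cite{MG}. The lower end excludes the estimate of \cite{DG}, although it does not reach the numerical value $0.76$.

Sect.~\ref{model} fixes the notations and states the two results behind Eq.~(\ref{main}). The upper bound is derived in Sect.~\ref{high} and the lower bound in Sect.~\ref{low}. Sect.~\ref{conclusion} contains our conclusions.

\section{Model and statement of the bounds}
\label{model}

The partition functions on the cubic lattice obey
\begin{equation}
Z_{L+1}(\vec r)=\sum_{j=1}^{2d}e^{-\beta\epsilon_L(\vec r+\vec e_j,\vec r)}Z_L(\vec r+\vec e_j),\qquad Z_0(\vec r)=\delta_{\vec r,0},
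\end{equation}
with independent standard Gaussian energies $\epsilon$. An overline denotes the disorder average. We set $t=\beta^2=1/T^2$ and $Z_L=\sum_{\vec r}Z_L(\vec r)$. If $\mathbf P$ and $\mathbf E$ refer to a simple random walk $S$ with successive space-time bonds $b_n(S)$, then
\begin{equation}
W_L\equiv\frac{Z_L}{\overline{Z_L}}=\mathbf E\prod_{n=1}^L\zeta_{b_n(S)},\qquad \zeta_b=e^{-\beta\epsilon_b-t/2}.
\end{equation}
This is a positive martingale of mean one. By superadditivity and Gaussian concentration \cite{CH,CSY}, $L^{-1}\ln W_L$ converges almost surely and in mean to the constant $-\beta(f-f_{ann})\le0$, where $f_{ann}=-T\ln(2d)-1/(2T)$. Gaussian integration by parts shows that $\overline{\ln W_L}$ decreases with $t$, and that $\overline{W_L^p}$ increases with $t$ for $p>1$. The critical temperature $T_c$ separates the region $f=f_{ann}$ from the region $f>f_{ann}$.

We will use the size-biased law, whose density with respect to the law of the disorder is $W_L$. It is obtained by drawing a walk $S$, called the spine, and multiplying each weight $\zeta_b$ along $S$ by $e^t$ \cite{Bir}. Indeed, the factor $\zeta_b$ merely shifts the Gaussian variable $\epsilon_b$ by $-\beta$.

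Let $P_k(\vec r)=\mathbf P(S_k=\vec r)$, let $u_k=\sum_{\vec r}P_k(\vec r)^2$ be the probability that two walks meet at time $k$, and let $G(s)=\sum_{k\ge0}u_ks^k$. With $G=G(1)$, the second moment threshold is
\begin{equation}
\frac1{T_2^2}=\ln\Big(1+\frac{2d}G\Big),
\label{T2}
\end{equation}
and $G=1.516386..$ for $d=3$ \cite{Wat}. Our results are the following.

{\bf Theorem 1.} {\it For $d=3$ and $T\ge(\ln4.986)^{-1/2}=0.7889..$, one has $\sup_L\overline{W_L^{15/8}}<\infty$ and $f=f_{ann}$.}

{\bf Theorem 2.} {\it For every $d\ge3$,}
\begin{equation}
\frac1{T_c^2}\le\frac{2d}{d+2}\,\ln\Big(1+\frac{2d}{G_*}\Big),\qquad
G_*=\sum_{k\ge0}\Big(\sum_{\vec r}P_k(\vec r)^{1+2/d}\Big)^{d/2}.
\label{lower}
\end{equation}
{\it For $d=3$, one has $G_*>1.452$, so that $T_c>0.713$.}

Apart from Watson's constant $G$, all the decimal numbers in the proofs are values of explicit elementary expressions.

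\section{Study of the delocalized phase: upper bound on $T_c$}
\label{high}

In this section $d=3$. Moments of order between one and two were first used to bound $T_c$ by Evans and Derrida \cite{ED}, and fractional moments are also the usual tool for pinning models \cite{DGLT}. The point of our argument is to expand around a homogeneous pinning model close to its threshold, rather than around the free walk.

\subsection{Reduction to a disordered pinning model}

This step is standard \cite{Bir,BS}. Let $0<q<1$. The moment $\overline{W_L^{1+q}}$ is the size-biased average of $W_L^q$. Call $6y_1,6y_2,\dots$ the successive weights on the spine. The $y_n$ are independent of each other and of the spine, and are lognormal with
\begin{equation}
\overline{y^{\,r}}=m^r\,e^{tr(r-1)/2},\qquad m=e^t/6.
\label{momy}
\end{equation}
For two independent walks $S,S'$, let $\chi_n=1$ if $b_n(S)=b_n(S')$ and $\chi_n=0$ otherwise, and define
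\begin{equation}
z_n=\mathbf E\,\mathbf E'\Big[1_{S_n=S'_n}\prod_{i=1}^n(6y_i)^{\chi_i}\Big],\qquad z_0=1.
\end{equation}
The size-biased average of $W_L$ at fixed $(y_n)$ is $\mathbf E\mathbf E'\prod_{i\le L}(6y_i)^{\chi_i}$. No bond is shared after the last meeting of the two walks, so this is at most $\sum_{n\le L}z_n$. The concavity and the subadditivity of $x^q$ then give
\begin{equation}
\overline{W_L^{1+q}}\le\sum_{n=0}^L\overline{z_n^q}.
\label{red}
\end{equation}

\subsection{Criterion for a bounded moment}

Choose a number $y_0$ with $1/6<y_0<1/6+1/G$, and let $v_k$ be the value of $z_k$ when all the $y_i$ equal $y_0$. Expanding $(6y_0)^{\chi_i}=1+(6y_0-1)\chi_i$ yields
\begin{equation}
V(s)\equiv\sum_{k\ge0}v_ks^k=\frac1{1/G(s)-(y_0-1/6)s}.
\label{V}
\end{equation}
We introduce
\begin{equation}
\Phi(B)=\overline{(B+y)^q}-(B+y_0)^q,\qquad \Phi^*=\sup_{B\ge0}\Phi(B),\qquad U=\sum_{k\ge0}v_k^q,
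\end{equation}
where $\Phi^*\ge0$ because $\Phi$ vanishes at infinity. We claim that
\begin{equation}
\Phi^*U<1\quad\Longrightarrow\quad\sup_L\overline{W_L^{1+q}}<\infty.
\label{crit}
\end{equation}

To see this, fix $N$ and switch on the disorder one step at a time. Let $Y_n$ be the value of $z_N$ when $y_{n+1},\dots,y_N$ are replaced by $y_0$, so that $Y_0=v_N$ and $Y_N=z_N$. Separating the pairs of walks that share a bond at step $n+1$ from the others, we get
\begin{equation}
Y_{n+1}=C\,(B+y_{n+1}),\qquad Y_n=C\,(B+y_0),\qquad C=z_n\,v_{N-n-1},
\end{equation}
where $B\ge0$ and $C$ depend only on $y_1,\dots,y_n$. The average of $Y_{n+1}^q-Y_n^q$ over $y_{n+1}$ is thus $C^q\Phi(B)\le C^q\Phi^*$. Summing over $n$ gives
\begin{equation}
\overline{z_N^q}\le v_N^q+\Phi^*\sum_{n<N}\overline{z_n^q}\;v_{N-n-1}^q .
\end{equation}
Hence $A_L=\sum_{N\le L}\overline{z_N^q}$ satisfies $A_L\le U+\Phi^*UA_L$, and Eq.~(\ref{crit}) follows from Eq.~(\ref{red}).

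For $q=1$, the condition $\Phi^*U<1$ reduces to $T>T_2$, whatever $y_0$. From now on we take
\begin{equation}
q=\frac78,\qquad y_0=\frac34,\qquad e^t=4.986,\qquad\text{so that}\quad m=0.831.
\end{equation}

\subsection{Bound on $\Phi^*$}

Let $M(x)=\overline{(y-x)_+}-(m-x)_+$, which is non-negative. Taylor's formula with integral remainder gives $\overline{\phi(y)}-\phi(m)=\int_0^\infty\phi''(x)M(x)\,dx$. We apply it to $\phi(x)=(B+x)^{7/8}$, and bound $(B+m)^{7/8}-(B+y_0)^{7/8}$ by concavity:
\begin{equation}
\Phi(B)\le\frac78\Big[0.081\,(B+\tfrac34)^{-1/8}-\frac{I(B)}8\Big],\qquad I(B)=\int_0^\infty\frac{M(x)\,dx}{(B+x)^{9/8}}.
\end{equation}
The same formula with $\phi(x)=x^{r+2}$, together with Eq.~(\ref{momy}), gives for $r>-1$
\begin{equation}
M_r\equiv\int_0^\infty x^rM(x)\,dx=m^{r+2}\;\frac{4.986^{(r+1)(r+2)/2}-1}{(r+1)(r+2)} .
\end{equation}
In particular $M_{-3/8}>0.919$, $M_{-17/24}<0.739$ and $M_{7/24}<2.163$. H\"older's inequality with weights $8/17$ and $9/17$ reads
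\begin{equation}
M_{-3/8}\le I(B)^{8/17}\,\big(B\,M_{-17/24}+M_{7/24}\big)^{9/17}.
\end{equation}
Since $0.919^{17/8}/0.739^{9/8}>1.17$ and $2.163/0.739<3$, we obtain $I(B)\ge1.17\,(B+3)^{-9/8}$. Therefore $\Phi\le\frac78F$ with
\begin{equation}
F(B)=0.081\,(B+\tfrac34)^{-1/8}-\frac{1.17}8\,(B+3)^{-9/8}.
\end{equation}

The derivative $F'(B)$ has the sign of $16.25-h(B)$, where $h(B)=(B+3)^{17/8}(B+\frac34)^{-9/8}$. The function $h$ first decreases and then increases, with $h(0)=14.2..$, $h(9.25)=15.3..$ and $h(10.25)=16.3..$. The maximum of $F$ on $B\ge0$ is therefore reached at a point where $B'=B+\frac34$ lies between $10$ and $11$. Using $F'=0$ at this point, we find
\begin{equation}
\max F=0.081\,B'^{-1/8}\Big(\frac89-\frac1{4B'}\Big)\le0.081\times10^{-1/8}\Big(\frac89-\frac1{44}\Big)<0.0527 .
\end{equation}
Hence
\begin{equation}
\Phi^*<0.0462 .
\label{phistar}
\end{equation}

\subsection{Bound on $U$}

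We first estimate $G(s)$. On the cubic lattice $u_k=\binom{2k}k4^{-k}c_k$, where $9^kc_k=1,3,15,93,\dots$ is the sum of the squared trinomial coefficients of order $k$. These numbers obey the classical recursion \cite{Zag}
\begin{equation}
9(k+1)^2c_{k+1}=(10k^2+10k+3)\,c_k-k^2c_{k-1}.
\end{equation}
If $k\ge2$ and $(k-1)c_{k-1}\le kc_k$, then $k^2c_{k-1}\le(k^2+k+2)c_k$, and the recursion gives $kc_k\le(k+1)c_{k+1}$. As $c_1\le2c_2$, the sequence $kc_k$ increases. Its limit is $3\sqrt3/(4\pi)$, because $u_k\sim2(3/4\pi k)^{3/2}$. Consequently
\begin{equation}
u_k\le0.827\,\sigma_k\quad(k\ge1),\qquad \sigma_k=\frac1{2k-1}\binom{2k}k4^{-k}.
\end{equation}
For $0\le s\le1$, set $x=\sqrt{1-s}=\sum_{k\ge1}\sigma_k(1-s^k)$. Keeping the exact value $u_1=1/6$ in $G-G(s)=\sum_ku_k(1-s^k)$, we get $G(s)\ge G-0.827x+0.246x^2$. The product of this polynomial with $1/G+0.36x+0.09x^2$ has constant term $1$, and its other coefficients are positive. Thus
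\begin{equation}
\frac1{G(s)}\le\frac1G+0.36\,x+0.09\,x^2 .
\label{Gs}
\end{equation}

Let $\gamma=1/V(1)=1/G-7/12>0.0761$, and let $\kappa$ be a random integer of law $\pi_k=\gamma v_k$. Take $s=e^{-\lambda}$, so that $x^2\le\lambda$, and put $w=\sqrt{15\lambda/2}$. Eqs.~(\ref{V}) and (\ref{Gs}) give
\begin{equation}
\frac1{\mathbb E\,e^{-\lambda\kappa}}\le1+4.74\,x+8.85\,x^2\le1+1.731\,w+1.18\,w^2\le1+w^2+w\sqrt{\pi+w^2}.
\label{lap}
\end{equation}
The last step is the Cauchy-Schwarz inequality, since $1.731^2/\pi+0.18^2<1$.

We now compare $\kappa$ with a variable $X\ge0$ such that $\mathbb P(X>\xi)=(1+2\xi/15)^{-1/2}$. Its Laplace transform satisfies
\begin{equation}
1-\mathbb E\,e^{-\lambda X}=2w\,e^{w^2}\int_w^\infty e^{-r^2}dr\ \ge\ \frac{\pi w}{(\pi-1)w+\sqrt{\pi+w^2}},
\end{equation}
where the inequality is Boyd's bound on Mills' ratio \cite{Boyd}. Equivalently, $1/\mathbb E\,e^{-\lambda X}$ is at least the right-hand side of Eq.~(\ref{lap}). So $\mathbb E\,e^{-\lambda\kappa}\ge\mathbb E\,e^{-\lambda X}$ for all $\lambda>0$. Since $\xi^{3/16}$ is a positive superposition of the functions $1-e^{-\lambda\xi}$, it follows that
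\begin{equation}
\sum_k\pi_k\,(k+\tfrac{15}2)^{3/16}\le\mathbb E\,(X+\tfrac{15}2)^{3/16}=\tfrac85\,(\tfrac{15}2)^{3/16}.
\end{equation}
By convexity, we also have $\sum_{k\ge0}(k+\frac{15}2)^{-21/16}\le\int_7^\infty\xi^{-21/16}d\xi=\frac{16}5\,7^{-5/16}$. H\"older's inequality now gives
\begin{equation}
\sum_k\pi_k^{7/8}\le\Big[\tfrac85\,(\tfrac{15}2)^{3/16}\Big]^{7/8}\Big[\tfrac{16}5\,7^{-5/16}\Big]^{1/8}<2.251,
\end{equation}
and therefore
\begin{equation}
U=\gamma^{-7/8}\sum_k\pi_k^{7/8}<9.524\times2.251<21.5 .
\label{Ubound}
\end{equation}

Eqs.~(\ref{phistar}) and (\ref{Ubound}) yield $\Phi^*U<0.994$. By Eq.~(\ref{crit}), $\overline{W_L^{15/8}}$ is bounded at $e^t=4.986$, and hence at all higher temperatures. The martingale $W_L$ then has a limit of mean one, which is non-zero with positive probability. This forces $f=f_{ann}$, and Theorem 1 is proved.

\section{Study of the localized phase: lower bound on $T_c$}
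\label{low}

Here $d\ge3$ is arbitrary, $1<p\le2$ and $q=p-1$. We show that $\overline{W_L^p}$ grows exponentially as soon as a two-replica problem with coupling $pt/2$ is bound. We then deduce $f>f_{ann}$ when $p<1+2/d$.

\subsection{Comparison with two replicas}

Consider a finite set $\Sigma$ with a probability $\mathbf P$, vectors $(x_S)_{S\in\Sigma}$ in some $\mathbb R^D$, and a standard Gaussian vector $\xi$. Define
\begin{equation}
W=\sum_S\mathbf P(S)\,e^{\sqrt t\,x_S\cdot\xi-t|x_S|^2/2},\qquad K(S,S')=x_S\cdot x_{S'} .
\end{equation}
For the polymer, $x_S$ is the indicator of the bonds of $S$, and $K$ counts the shared bonds. Let $H(\cdot|\cdot)$ denote the relative entropy. We prove that for every symmetric probability $\Gamma$ on $\Sigma^2$ with marginal $\nu$,
\begin{equation}
\frac1q\ln\overline{W^p}\ \ge\ \frac{pt}2\,\Gamma(K)-H(\Gamma|\mathbf P\otimes\mathbf P)-\frac{2-p}q\,H(\nu|\mathbf P).
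\label{HP}
\end{equation}
The combination $pt$ is the one that appears in the Hall-Post bound for the binding of an integer number $p$ of bosons \cite{HallPost}. The proof follows Gross's derivation of hypercontractivity \cite{Gross}, carried out under the size-biased law. The reduction to a symmetric situation by means of type classes is borrowed from Liu \cite{Liu} (see also \cite{CR}).

\subsubsection{Homogeneous case}

Suppose that $\mathbf P$ is uniform, and that a group of permutations preserving $K$ acts transitively on $\Sigma$. Let $\ell(p,t)=\ln\overline{W^p}$. Write $[\,\cdot\,]$ for the disorder average weighted by $W^pe^{-\ell}$, and $\langle x\rangle$ for the thermal average of $x_S$. Then $\nabla_\xi\ln W=\sqrt t\,\langle x\rangle$, and
\begin{equation}
\partial_p\ell=[\,\ln W\,],\qquad\partial_t\ell=\frac{pq}2\,\big[\,|\langle x\rangle|^2\,\big],
\end{equation}
the second identity coming from Gaussian integration by parts.

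Let $\mathcal G_S$ be the standard Gaussian law centered at $\sqrt t\,x_S$. By transitivity, $\int W^qd\mathcal G_S$ does not depend on $S$, so it equals its average over $S$, namely $e^\ell$. Thus $\varphi=W^qe^{-\ell}$ is a probability density with respect to each $\mathcal G_S$, and the logarithmic Sobolev inequality \cite{Gross} reads
\begin{equation}
\int\varphi\ln\varphi\,d\mathcal G_S\le\frac12\int|\nabla\ln\varphi|^2\,\varphi\,d\mathcal G_S .
\end{equation}
The average over $S$ of the measures $\varphi\,d\mathcal G_S$ is $[\,\cdot\,]$. We obtain
\begin{equation}
q\,\partial_p\ell-\ell\le\frac{q^2t}2\,\big[\,|\langle x\rangle|^2\,\big]=\frac{qt}p\,\partial_t\ell .
\end{equation}
This says that $\ell/q$ is non-increasing in $p$ along the curves where $pt$ is constant. Following such a curve up to $p=2$ gives
\begin{equation}
\frac1q\ln\overline{W^p}\ge\ln\sum_{S,S'}\mathbf P(S)\mathbf P(S')\,e^{ptK(S,S')/2}.
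\label{homog}
\end{equation}

\subsubsection{General case}

By continuity we may assume that $\Gamma$ has rational values. Take $N$ independent copies of the model, with $N\Gamma$ integer. Let $\mathcal T_\nu\subset\Sigma^N$ be the set of sequences with empirical law $\nu$, and let $\mathcal T_\Gamma\subset\mathcal T_\nu^2$ be the set of pairs of sequences with joint empirical law $\Gamma$.

The measure $\mathbf P^{\otimes N}$ is constant on $\mathcal T_\nu$. The product of the $N$ partition functions is therefore at least $\mathbf P^{\otimes N}(\mathcal T_\nu)$ times the partition function of the uniform law on $\mathcal T_\nu$. The latter model is homogeneous under permutations of the $N$ copies. We apply Eq.~(\ref{homog}) to it and keep only the pairs in $\mathcal T_\Gamma$:
\begin{equation}
N\ln\overline{W^p}\ge p\ln\mathbf P^{\otimes N}(\mathcal T_\nu)+q\Big(\frac{Npt}2\,\Gamma(K)+\ln\frac{\mathbf P^{\otimes2N}(\mathcal T_\Gamma)}{\mathbf P^{\otimes N}(\mathcal T_\nu)^2}\Big).
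\end{equation}
By Stirling's formula, the two probabilities are $e^{-NH(\nu|\mathbf P)+o(N)}$ and $e^{-NH(\Gamma|\mathbf P\otimes\mathbf P)+o(N)}$. Since $p-2q=2-p$, the limit $N\to\infty$ yields Eq.~(\ref{HP}).

\subsection{Choice of the trial pair of walks}

Set $z=e^{pt/2}-1$ and $g_k=\big(\sum_{\vec r}P_k(\vec r)^p\big)^{1/q}$. We build $\Gamma$ from independent blocks. In a block of type $k\ge0$, a displacement $\vec r$ is drawn with probability $\mu_k(\vec r)=P_k(\vec r)^p/g_k^q$. Starting from a common point, the two walks follow independent $k$-step bridges with this displacement. They then make one common step in a uniform direction, which we call the marked step.

Let $\rho$ be a rational probability on $\{0,\dots,k_0\}$. We concatenate $N\rho_k$ blocks of each type $k$ in uniformly random order, so that the length $L=N\sum_k\rho_k(k+1)$ is not random. The order is encoded by the set $J$ of the $N$ marked times, whose entropy is $-N\sum_k\rho_k\ln\rho_k+o(N)$. Let $\Gamma_J$ be the law of the pair given $J$, and $\nu_J$ its marginal. The chain rule gives
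\begin{equation}
H(\Gamma|\mathbf P\otimes\mathbf P)=\mathbb E_J\,H(\Gamma_J|\mathbf P\otimes\mathbf P)-{\rm Ent}(J)+{\rm Ent}(J|S,S').
\end{equation}
Given the two walks, $J$ is a subset of size $N$ of the $K$ steps that they share. Since $\binom KN z^N\le(1+z)^K$, we have
\begin{equation}
{\rm Ent}(J|S,S')\le\frac{pt}2\,\Gamma(K)-N\ln z .
\end{equation}
Moreover $H(\nu|\mathbf P)\le\mathbb E_J\,H(\nu_J|\mathbf P)$ by convexity. The contribution of one block of type $k$ to $H(\Gamma_J|\mathbf P\otimes\mathbf P)+\frac{2-p}qH(\nu_J|\mathbf P)$ is
\begin{equation}
\ln(2d)+\sum_{\vec r}\mu_k\Big(\ln\frac{\mu_k}{P_k^2}+\frac{2-p}q\ln\frac{\mu_k}{P_k}\Big)
=\ln(2d)+\frac1q\sum_{\vec r}\mu_k\ln\frac{\mu_k}{P_k^p}=\ln\frac{2d}{g_k}.
\end{equation}
Inserting these estimates into Eq.~(\ref{HP}), we find
\begin{equation}
\frac1q\ln\overline{W_L^p}\ge N\sum_{k\le k_0}\rho_k\ln\frac{z\,g_k}{2d\,\rho_k}-o(N).
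\end{equation}
Taking $\rho_k$ nearly proportional to $g_k$ shows that
\begin{equation}
(e^{pt/2}-1)\sum_{k\le k_0}g_k>2d\quad\Longrightarrow\quad\overline{W_L^p}\ge e^{cL}\ \text{ for some $c>0$ and arbitrarily large }L.
\label{growth}
\end{equation}
If $t$ exceeds the right-hand side of Eq.~(\ref{lower}), this condition holds for $p=1+2/d$ and some finite $k_0$. By continuity, it also holds for some $p<1+2/d$.

\subsection{From the growth of a moment to the free-energy}

It remains to show that the growth in Eq.~(\ref{growth}), with $q<2/d$, implies $f>f_{ann}$. For site disorder this is due to Junk and Lacoin \cite{Junk,JL1,JL2}. We adapt their strategy to bonds. Let $\mathbb P$ be the law of the disorder and $\tilde{\mathbb P}_n$ the size-biased law at length $n$.

Take a large $n$ with $\tilde{\mathbb E}_nW_n^q=\overline{W_n^p}\ge e^{cn}$. We claim that there exists $a\ge a_0=e^{cn/2q}$ such that
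\begin{equation}
\theta\equiv\tilde{\mathbb P}_n(W_n\ge a)\ge a^{-q}.
\end{equation}
Indeed $\tilde{\mathbb E}_nW_n^2=\overline{W_n^3}\le e^{3tn}$, so the values of $W_n$ above $a_1=\max(a_0,e^{3tn})$ contribute at most $1$ to $\tilde{\mathbb E}_nW_n^q$. If the claim failed, we would get $\tilde{\mathbb E}_nW_n^q\le a_0^q+q\ln(a_1/a_0)+1$, which is less than $e^{cn}$. Note that $n=O(\ln a)$ and that $\mathbb P(W_n\ge a)\le\theta/a$.

Fix $\eta>0$ with $qd/2+\eta(1+3d/2)<1$, and set
\begin{equation}
N=\lceil a^\eta/\theta\rceil,\qquad L=Nn,\qquad R=a^\eta\sqrt L .
\end{equation}
Cut the time interval $[0,L]$ into $N$ slabs of length $n$. Call a slab good if the normalized partition function across it is at least $a$ for some starting point in $[-R,R]^d$. Let $\mathcal A$ be the event that at least $a^\eta/2$ slabs are good.

Under $\mathbb P$ the slabs are independent. The mean number of good ones is at most $N(2R+1)^d\theta/a$, which tends to $0$ as $n\to\infty$ by the choice of $\eta$. The exponential Chebyshev inequality then gives $\mathbb P(\mathcal A)=O(e^{-a^\eta/2})$.

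Under $\tilde{\mathbb P}_L$, the spine leaves $[-R,R]^d$ with probability at most $2d\,e^{-a^{2\eta}/2}$. The partition functions across the successive slabs, started on the spine, are independent, and each is at least $a$ with probability $\theta$. Since $N\theta\ge a^\eta$, the Chernoff bound gives $\tilde{\mathbb P}_L(\mathcal A^c)=O(e^{-a^\eta/8})$.

By the Cauchy-Schwarz inequality,
\begin{equation}
\overline{W_L^{1/2}}\le\mathbb P(\mathcal A)^{1/2}+\tilde{\mathbb P}_L(\mathcal A^c)^{1/2}=O(e^{-a^\eta/16}).
\end{equation}
As $L$ is bounded by a power of $a$, the number $\Theta=(2L+1)^d\,\overline{W_L^{1/2}}$ is less than $1$ for $n$ large enough. Following \cite{CV}, we decompose $W_{jL}$ according to the positions at times $L,2L,\dots,jL$, and use the subadditivity of the square root to get $\overline{W_{jL}^{1/2}}\le\Theta^j$. Then $\overline{\ln W_{jL}}\le2j\ln\Theta$, so that $f>f_{ann}$. This proves Eq.~(\ref{lower}).

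\subsection{Evaluation in $d=3$}

For $p=5/3$, counting the walks of at most three steps gives $g_0=1$, $g_1=1/6$ and
\begin{eqnarray}
g_2&=&36^{-5/2}\,\big(6^{5/3}+12\cdot2^{5/3}+6\big)^{3/2}>0.0657,\\
g_3&=&216^{-5/2}\,\big(6\cdot15^{5/3}+8\cdot6^{5/3}+24\cdot3^{5/3}+6\big)^{3/2}>0.0368 .
\end{eqnarray}
For larger $k$ we use a moment-entropy argument in the spirit of \cite{LYZ}. Since $\mathbf E\,|S_k|^2=k$, H\"older's inequality gives for any $\Lambda>k$
\begin{equation}
(\Lambda-k)^{5/2}\le g_k\sum_{\vec r}\,(\Lambda-|\vec r|^2)_+^{5/2},
\end{equation}
where $\vec r$ runs over the sites with the parity of $k$. The bricks $\vec r+[-1,1]\times[-\frac12,\frac12]^2$ have volume $2$ and tile space. The mean of $|\vec x|^2$ over such a brick is $|\vec r|^2+\frac12$. By Jensen's inequality, the sum is therefore at most
\begin{equation}
\frac12\int(\Lambda+\tfrac12-|\vec x|^2)_+^{5/2}\,d^3x=\frac{5\pi^2}{128}\,(\Lambda+\tfrac12)^4 .
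\end{equation}
The choice $\Lambda+\frac12=\frac83(k+\frac12)$ leads to
\begin{equation}
g_k\ge\Big(\frac53\Big)^{5/2}\Big(\frac38\Big)^4\frac{128}{5\pi^2}\,(k+\tfrac12)^{-3/2}>0.1839\,(k+\tfrac12)^{-3/2}.
\end{equation}
By convexity, $\sum_{k\ge4}(k+\frac12)^{-3/2}\ge\frac12(4.5)^{-3/2}+2(4.5)^{-1/2}>0.995$. Altogether
\begin{equation}
G_*>1+0.1666+0.0657+0.0368+0.1829=1.452 .
\end{equation}
Eq.~(\ref{lower}) then gives $1/T_c^2<\frac65\ln(1+6/1.452)<1.963$, and hence $T_c>0.713$. This completes the proof of Theorem 2.

\section{Conclusion}
\label{conclusion}

We have proved that the directed polymer with Gaussian bond energies in $1+3$ dimensions has $0.713<T_c<0.789$. The transition is thus less than ten percent below $T_2$, which gives a rigorous form to the proximity observed in \cite{MG}. It is also separated from $T_2$ by an explicit gap: for $0.789\le T<T_2$, the free-energy is annealed and the normalized moment of order $15/8$ is bounded, although the second moment diverges. The lower bound of Eq.~(\ref{lower}) holds in every dimension $d\ge3$. It differs from the second moment formula (\ref{T2}) only by the factor $2d/(d+2)$ and by the replacement of $G$ with $G_*$. Whether $T_c$ exceeds $0.76$, as the data of \cite{MG} suggest, remains open.

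\end{document}
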